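\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcounter{example}
\newenvironment{example}
  {\refstepcounter{example}\begin{trivlist}
    \item[\hskip\labelsep\textbf{Example \theexample}]}
  {\hfill$\blacksquare$\end{trivlist}}
\newenvironment{remark}
  {\refstepcounter{thm}\begin{trivlist}
    \item[\hskip\labelsep\textbf{Remark \thethm}]}
  {\hfill$\blacksquare$\end{trivlist}}
\newcommand{\pa}[1]{{\langle{#1}\rangle}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\w}{\omega}

\title{Kleber's Relations on Schur Functions\\ from a Pair of Inverse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kleber's relations, which expand the square of
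an arbitrary Schur function by adding and removing nested border strips.
Raising and lowering the exponents in an alternant are inverse linear
maps.  The relations are the determinant of one diagonal block of that
statement.  The proof needs only the definition of a Schur function as a
ratio of alternants, Cramer's rule, and the Cauchy-Binet formula.  It
also gives the version of the relations with spectral parameters.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Write $\pa{m^\ell}$ for the partition whose Young diagram is a rectangle
with $\ell$ rows and $m$ columns.  The Schur functions of rectangles
satisfy
\begin{equation}
\label{eq_rect}
s_\pa{m^\ell}^2 =
  s_\pa{(m+1)^\ell}\,s_\pa{(m-1)^\ell}
  + s_\pa{m^{\ell+1}}\,s_\pa{m^{\ell-1}}.
\end{equation}
This identity comes from Kirillov's work on the Bethe Ansatz~\cite{Ki},
and is a form of the discrete Hirota relations.  Kleber~\cite{Kl}
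extended it to every partition $\lambda$ and every height $\ell$ of a
column of $\lambda$.  His relations have the shape
\begin{equation}
\label{eq_shape}
s_\lambda^2 = s_{\lambda+\w_\ell}\,s_{\lambda-\w_\ell}
  + \sum \pm\, s_{\pi(\lambda)}\,s_{\mu(\lambda)},
\end{equation}
where $\lambda\pm\w_\ell$ has one more or one fewer column of height
$\ell$, and $\pi$ and $\mu$ add and remove a family of nested border
strips.

We know of two ways in which (\ref{eq_shape}) has been proved.  Kleber
joins the Jacobi-Trudi matrices of $\lambda\pm\w_\ell$, adds two
auxiliary rows, and applies a Pl\"ucker relation that exchanges many rows
at once.  He then finds $s_\lambda^2$ among the terms, re-indexes the
others relative to it, and obtains the signs by counting transpositions;
strips that reach the bottom row form a separate case.  Takeda and
Yamasaki~\cite{TY} use the Jacobi-Trudi formula and the Pl\"ucker
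relations to extend the theorem to a ninth variation of Schur functions,
and Gurevich, Pyatov and Saponov~\cite{GPS} derive a different family of
identities with the same tools.  The second proof, by Fulmek and
Kleber~\cite{FK}, is bijective.  It recolors trails in two superimposed
families of nonintersecting lattice paths and finishes by
inclusion-exclusion.

In this paper we show that (\ref{eq_shape}) is a restatement of
$z^{-1}z=1$.  The rows of the alternant that defines $s_\lambda$ form a
basis of a vector space.  In that basis, let $D$ and $U$ be the matrices
which shift the exponents down and up by one.  Cut them into blocks after
row and column $\ell$.  The upper left block of $DU=I$ gives
\begin{equation}
\label{eq_idea}
\det D^{11}\,\det U^{11} = \det\left(I-D^{12}U^{21}\right).
\end{equation}
Multiplied by $s_\lambda^2$ and expanded, this is (\ref{eq_shape}), term
by term.  We need no Jacobi-Trudi formula, no auxiliary rows and no
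lattice paths, and we quote no Pl\"ucker relation.  All strips are
treated alike, and the alternating sign is the minus sign
in~(\ref{eq_idea}).

We define $D$ and $U$ in Section~\ref{sec_shift} and recall two facts
about minors in Section~\ref{sec_minors}.  In Section~\ref{sec_main} we
state and prove the relations, and then obtain Kleber's quantum analog by
changing the vectors.

The separate ingredients are classical.  The block identity behind
(\ref{eq_idea}) is a familiar device in the theory of Toeplitz
determinants~\cite{W}.  Cramer's rule for minors is a form of Bazin's
identity, which Kim and Yoo~\cite{KY}, among others, have applied to
Schur functions.  That a border strip corresponds to moving one exponent
is the basis of the usual proof of the Murnaghan-Nakayama rule
\cite[I.3, Example~11]{Mac}.  Our contribution is the observation that
Kleber's relations are equation~(\ref{eq_idea}).

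\section{Shift matrices}
\label{sec_shift}

An identity of symmetric functions holds as soon as it holds in $N$
variables for all large $N$.  We therefore work over the field
$K=\mathbb{Q}(z_1,\ldots,z_N)$.  For each integer $e$, put
$v_e=(z_1^e,\ldots,z_N^e)\in K^N$, and write
$$
[e_1,\ldots,e_N] =
  \frac{\det(v_{e_1},\ldots,v_{e_N})}{\det(v_{-1},\ldots,v_{-N})}.
$$
If $\nu$ is a partition, padded with zeros to length $N$, we call the
numbers $\nu_a-a$ its {\em exponents}.  The definition of the Schur
function \cite[I, (3.1)]{Mac}, with $(z_1\cdots z_N)^N$ canceled from
numerator and denominator, reads
$$
s_\nu=[\nu_1-1,\ldots,\nu_N-N].
$$

\begin{constr}
\label{constr_shift}
Let $\lambda$ have exponents $e_1,\ldots,e_N$.  Since $s_\lambda\neq0$,
the vectors $v_{e_1},\ldots,v_{e_N}$ are a basis of $K^N$.  Define
$N\times N$ matrices $D$ and $U$ by
$$
v_{e_a-1}=\sum_b D_{ab}\,v_{e_b},\qquad
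v_{e_a+1}=\sum_b U_{ab}\,v_{e_b}.
$$
\end{constr}
These matrices represent the maps
$\mathrm{diag}(z_1,\ldots,z_N)^{-1}$ and $\mathrm{diag}(z_1,\ldots,z_N)$
in the same basis, so $DU=I$.

\section{Minors}
\label{sec_minors}

Let $A=(a_1,\ldots,a_r)$ and $B=(b_1,\ldots,b_r)$ be sequences of
indices, each without repetitions.  For a matrix $M$ we write $M_{A,B}$
for the submatrix $(M_{a_pb_q})_{p,q=1}^r$.  An empty determinant is $1$.

\begin{lem}[Cramer's rule]
\label{lem_cramer}
Let $w_1,\ldots,w_N\in K^N$ and $w'_a=\sum_b M_{ab}w_b$.  Overwriting
$w_{b_p}$ by $w'_{a_p}$ for $p=1,\ldots,r$ multiplies
$\det(w_1,\ldots,w_N)$ by $\det M_{A,B}$.
\end{lem}

\pf
The factor is the determinant of the identity matrix with row $b_p$
replaced by row $a_p$ of $M$, for each $p$.  Expand it along the
unchanged rows.
\qed

\begin{lem}
\label{lem_block}
Let $DU=I$, and let $D^{11}$ and $U^{11}$ be the upper left
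$\ell\times\ell$ blocks.  Then
\begin{equation}
\label{eq_block}
\det D^{11}\,\det U^{11} =
  \sum_{r\geq0}(-1)^r\sum_{A,B}\det D_{A,B}\,\det U_{B,A},
\end{equation}
the inner sum being over
$1\leq a_1<\cdots<a_r\leq\ell<b_r<\cdots<b_1\leq N$.
\end{lem}

\pf
We have $D^{11}U^{11}=I-X$ with $X=D^{12}U^{21}$.  By linearity in each
row, $\det(I-X)=\sum_A(-1)^{|A|}\det X_{A,A}$.  By the Cauchy-Binet
formula, $\det X_{A,A}=\sum_B\det D_{A,B}\det U_{B,A}$.  Listing $B$ in
decreasing order changes both factors by the same sign.
\qed

\begin{example}
Let $\lambda=\pa{1}$ and $N=2$, so the exponents are $(0,-2)$.  By
Cramer's rule the first row of $s_\lambda D$ has entries $[-1,-2]=1$ and
$[0,-1]=s_\pa{1,1}$, and the first column of $s_\lambda U$ has entries
$[1,-2]=s_\pa{2}$ and $[-1,-2]=1$.  The upper left entry of $DU=I$ says
that $s_\pa{2}+s_\pa{1,1}=s_\pa{1}^2$, the smallest case
of~(\ref{eq_rect}).
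\end{example}

\section{Main Theorem}
\label{sec_main}

We use the notation of~\cite{Kl}.  A partition with $n$ outside corners
$(x_1,y_1),\ldots,(x_n,y_n)$ is
\begin{equation}
\label{eq_corners}
\lambda=\pa{x_1^{y_1-y_0},x_2^{y_2-y_1},\ldots,x_n^{y_n-y_{n-1}}},
\end{equation}
where $x_1>\cdots>x_n>x_{n+1}=0$ and $0=y_0<y_1<\cdots<y_n$.  Thus
$\lambda_a>\lambda_{a+1}$ exactly when $a$ is one of the column heights
$y_1,\ldots,y_n$.  For such a height $\ell$, we get $\lambda\pm\w_\ell$
by adding $\pm1$ to the first $\ell$ parts.

\begin{defn}
For $1\leq i\leq j\leq n$, the operation $\pi^i_j$ increases the
coordinates $x_{i+1},\ldots,x_j$ and $y_i,\ldots,y_j$ by one, and
$\mu^i_j$ decreases them by one.  For a chain
$i_1<\cdots<i_r\leq j_r<\cdots<j_1$, the operation
$\pi^{i_1\cdots i_r}_{j_1\cdots j_r}$ is the composite of the
$\pi^{i_p}_{j_p}$, and $\mu^{i_1\cdots i_r}_{j_1\cdots j_r}$ is the
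composite of the $\mu^{i_p}_{j_p}$.
\end{defn}

On the Young diagram, $\pi^i_j$ adds a border strip and $\mu^i_j$ removes
one.  Coordinates keep their numbering even if they become equal, so the
order of composition does not matter.  A chain changes each of
$x_i-x_{i+1}$, $y_i-y_{i-1}$ and $y_n$ by at most one.  Hence
(\ref{eq_corners}) still defines a partition, with at most $y_n+1$ parts.

\begin{thm}[Kleber's Main Theorem]
\label{thm_main}
Let $\lambda$ have $n$ outside corners, let $1\leq k\leq n$, and put
$\ell=y_k$.  Then
$$
s_\lambda^2 = s_{\lambda+\w_\ell}\,s_{\lambda-\w_\ell} +
 \sum_{r=1}^{\min(k,n-k+1)}
 \sum_{\substack{1\leq i_1<\cdots<i_r\leq k\\ k\leq j_r<\cdots<j_1\leq n}}
 (-1)^{r-1}\,
 s_{\pi^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)}\,
 s_{\mu^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)}.
$$
\end{thm}

\begin{example}
Kleber's running example is $\lambda=\pa{3,2,1}$ with $k=2$.  For $N=4$
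the exponents are $(2,0,-2,-4)$.  Abbreviating subscripts, Cramer's rule
gives
$$
s_\lambda D^{12}=
\begin{pmatrix} -s_{333} & s_{3332}\\ s_{322} & -s_{3222}\end{pmatrix},
\qquad
s_\lambda U^{21}=
\begin{pmatrix} -s_{111} & s_{311}\\ s_{1} & -s_{3}\end{pmatrix},
$$
together with $s_\lambda\det D^{12}=-s_{3333}$ and
$s_\lambda\det U^{21}=-1$.  So (\ref{eq_idea}) becomes
$$
s_{211}s_{431}=s_{321}^2
 -\left(s_{333}s_{111}+s_{3332}s_{1}+s_{322}s_{311}+s_{3222}s_{3}\right)
 +s_{3333}.
$$
Each minor of $D$ carries the same sign as its partner in $U$.
\end{example}

\pf
Take any $N>y_n$, form $D$ and $U$ as in
Construction~\ref{constr_shift}, and multiply (\ref{eq_block}) by
$s_\lambda^2$.  By Cramer's rule,
\begin{equation}
\label{eq_overwrite}
\begin{aligned}
s_\lambda\det D_{A,B} &= [e_1,\ldots,e_N]
   \text{ with each $e_{b_p}$ overwritten by $e_{a_p}-1$},\\
s_\lambda\det U_{B,A} &= [e_1,\ldots,e_N]
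   \text{ with each $e_{a_p}$ overwritten by $e_{b_p}+1$}.
\end{aligned}
\end{equation}
The case $A=B=(1,\ldots,\ell)$ shows that the left side is
$s_{\lambda-\w_\ell}\,s_{\lambda+\w_\ell}$.  On the right side, $r=0$
gives $s_\lambda^2$.

Only corners contribute to the other terms.  Indeed, if $a\leq\ell$ and
$\lambda_a=\lambda_{a+1}$, then $e_a-1=e_{a+1}$ and $a+1\leq\ell$, so
$D_{ab}=0$ for all $b>\ell$.  If $b>\ell$ and $\lambda_b=\lambda_{b-1}$,
then $e_b+1=e_{b-1}$ and $b-1>\ell$, so $U_{ba}=0$ for all $a\leq\ell$.
This leaves $a_p=y_{i_p}$ and $b_p=y_{j_p}+1$, where the $i_p$ and $j_p$
run over exactly the chains in the theorem.

It remains to put the lists in (\ref{eq_overwrite}) in decreasing order.
Let $a=y_i$ and $b=y_j+1$.  Rows $a$ and $b$ have lengths $x_i$ and
$x_{j+1}$, so by (\ref{eq_corners}) the operations $\pi^i_j$ and
$\mu^i_j$ fix all rows outside $a,\ldots,b$ and turn these into
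$$
\begin{array}{c|c|c}
 & \text{parts} & \text{exponents}\\ \hline
\rule{0pt}{14pt}
\pi^i_j & \lambda_a,\ \lambda_a,\ \lambda_{a+1}+1,\ldots,\lambda_{b-1}+1
        & e_a,\ \underline{e_a-1},\ e_{a+1},\ldots,e_{b-1}\\[4pt]
\mu^i_j & \lambda_{a+1}-1,\ldots,\lambda_{b-1}-1,\ \lambda_b,\ \lambda_b
        & e_{a+1},\ldots,e_{b-1},\ \underline{e_b+1},\ e_b
\end{array}
$$
So $\pi^i_j$ overwrites $e_b$ by $e_a-1$, and $\mu^i_j$ overwrites $e_a$
by $e_b+1$, and each then moves its new entry past $b-a-1$ others.  For a
chain, apply the strips from the innermost outward.  The strips inside a
given one do not alter its coordinates $x_i,y_i,y_j,x_{j+1}$ or its rows
$a$ and $b$, so the table applies to the current partition at every step.
The two lists in (\ref{eq_overwrite}) therefore become the exponents of
$\pi^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)$ and
$\mu^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)$ after the same number of
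transpositions.  The two signs cancel:
$$
s_\lambda^2\,\det D_{A,B}\,\det U_{B,A} =
 s_{\pi^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)}\,
 s_{\mu^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)}.
$$
Moving the terms with $r\geq1$ to the other side of (\ref{eq_block})
gives Theorem~\ref{thm_main}.
\qed

The same argument proves the quantum analog found in~\cite{Kl}.  Let
$t_q(u+c)$, for integers $q$ and $c$, be independent commuting variables.
For a partition $\nu$ written with $d$ parts, zeros included, set
$$
s_\nu^{(u)}=
 \det\bigl(t_{\nu_a-a+b}(u+\nu_1-\nu_a+a+b-d-1)\bigr)_{a,b=1}^d.
$$
We write $\lambda$ and $\lambda\pm\w_\ell$ with $m=y_n$ parts.  Given a
chain, put $\epsilon=1$ if $j_1=n$ and $\epsilon=0$ otherwise.  We write
$\alpha=\pi^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)$ with $m+\epsilon$
parts and $\beta=\mu^{i_1\cdots i_r}_{j_1\cdots j_r}(\lambda)$ with
$m-\epsilon$ parts.

\begin{thm}[Kleber]
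\label{thm_quantum}
With the sum taken over the chains of Theorem~\ref{thm_main},
$$
s_\lambda^{(u-1)}s_\lambda^{(u+1)} =
 s_{\lambda+\w_\ell}^{(u)}\,s_{\lambda-\w_\ell}^{(u)} +
 \sum(-1)^{r-1}\,
 s_\alpha^{(u-1+\epsilon)}\,s_\beta^{(u+\lambda_1-\beta_1+1-\epsilon)}.
$$
\end{thm}

\pf
Let $N=m+1$, let the $v_e$ be arbitrary vectors of length $N$ over any
field, and put
$$
f_\nu=\det(v_{\nu_a-a})_{a=1}^N,\qquad
g_\nu=\det(v_{\nu_a-a+1})_{a=1}^N.
$$
Suppose $f_\lambda g_\lambda\neq0$.  In Construction~\ref{constr_shift},
form $U$ from the family $(v_e)$ and $D$ from the family $(v_{e+1})$.
These are the two transition matrices between the bases $(v_{e_a})$ and
$(v_{e_a+1})$, so again $DU=I$.  The previous proof used nothing else
about the vectors, and it now gives
\begin{equation}
\label{eq_general}
g_\lambda f_\lambda = g_{\lambda-\w_\ell}\,f_{\lambda+\w_\ell}
  +\sum(-1)^{r-1}g_\alpha f_\beta.
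\end{equation}
We take for the $v_e$ the rows of Kleber's matrix, up to sign:
$$
v_e=\bigl(t_{e+b}(u+\lambda_1-m-e+b)\bigr)_{b=0}^m
\quad\text{for } e>-m,
$$
with $v_{-m}=(0,\ldots,0,1)$ and $v_{-m-1}=((-1)^m,0,\ldots,0)$.  Let
$\nu$ be a partition in (\ref{eq_general}), written with $d$ parts as
above.  The first $d$ rows of its determinant have $e>-m$.  In $f_\nu$
they are followed by $v_{-m-1}$ if $d=m$, and by $v_{-m},v_{-m-1}$ if
$d=m-1$.  In $g_\nu$ they are followed by $v_{-m}$ if $d=m$, and by
nothing if $d=m+1$.  Expanding along these last rows leaves columns
$1,\ldots,d$ of $f_\nu$ and columns $0,\ldots,d-1$ of $g_\nu$, with sign
$+1$.  Comparing entries, we find
$$
f_\nu=s_\nu^{(u+\lambda_1-\nu_1+d-m+1)},\qquad
g_\nu=s_\nu^{(u+\lambda_1-\nu_1+d-m-1)}.
$$
In particular $f_\lambda$ and $g_\lambda$ are determinants of distinct
variables, hence nonzero.  Since $\alpha_1=\lambda_1$, equation
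(\ref{eq_general}) is the stated identity.
\qed

We end with two comments on the method.

\begin{remark}
Equation~(\ref{eq_general}) holds for arbitrary vectors, and it is a
rearrangement of the Pl\"ucker relation that \cite{Kl} takes as its
input.  There the terms are indexed by exchanges away from the pair
$\lambda\pm\w_\ell$.  Working in the basis given by $\lambda$ proves the
relation with its terms already indexed by exchanges away from $\lambda$,
and already signed, which is the form Theorem~\ref{thm_main} requires.
\end{remark}

\begin{remark}
Left unexpanded, (\ref{eq_idea}) states the theorem using single strips
only:
$$
\frac{s_{\lambda+\w_\ell}\,s_{\lambda-\w_\ell}}{s_\lambda^2} =
\det\Biggl(\delta_{ii'}-\sum_{j=k}^n
  \frac{s_{\pi^i_j(\lambda)}\,s_{\mu^{i'}_j(\lambda)}}{s_\lambda^2}
\Biggr)_{i,i'=1}^k.
$$
To see this, note that the rows of $I-D^{12}U^{21}$ other than
$y_1,\ldots,y_k$ are rows of $I$, so we may delete them along with the
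matching columns.  By the table, the remaining entries are those
displayed, multiplied by $(-1)^{y_i+y_{i'}}$, and these signs do not
affect the determinant.
\end{remark}

\begin{thebibliography}{GPS}

\bibitem[FK]{FK}
M.~Fulmek and M.~Kleber,
Bijective proofs for Schur function identities which imply Dodgson's
condensation formula and Pl\"ucker relations,
{\em Electron. J. Combin.} {\bf 8} (2001), \#R16.

\bibitem[GPS]{GPS}
D.~Gurevich, P.~Pyatov and P.~Saponov,
Bilinear identities on Schur symmetric functions,
arXiv:0907.4292.

\bibitem[KY]{KY}
J.~S.~Kim and M.~Yoo,
Generalized Schur function determinants using the Bazin identity,
{\em SIAM J. Discrete Math.} {\bf 35} (2021), 1650--1672.

\bibitem[Ki]{Ki}
A.~N.~Kirillov,
Completeness of states of the generalized Heisenberg magnet,
{\em Zap. Nauchn. Sem. LOMI} {\bf 134} (1984), 169--189.

\bibitem[Kl]{Kl}
M.~Kleber,
Pl\"ucker relations on Schur functions,
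{\em J. Algebraic Combin.} {\bf 13} (2001), 199--211;
arXiv:math/9907177.

\bibitem[Mac]{Mac}
I.~G.~Macdonald,
{\em Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[TY]{TY}
W.~Takeda and Y.~Yamasaki,
Quadratic relations for ninth variations of Schur functions and
application to Schur multiple zeta functions,
arXiv:2508.03150.

\bibitem[W]{W}
H.~Widom,
Asymptotic behavior of block Toeplitz matrices and determinants.~II,
{\em Adv. Math.} {\bf 21} (1976), 1--29.

\end{thebibliography}

\end{document}
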